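\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cG}{\mathscr{G}}
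\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title[The scope of descent for Balmer spectra]{The scope of descent up-to-nilpotence for Balmer spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer expressed the spectrum of a tensor-triangulated category as a coequalizer, using a compact separable algebra of finite degree. We prove his theorem without finite degree and, in the presence of an enhancement, without separability. We then show that compactness cannot be replaced by descendability, even for an algebra with split unit or for a separable algebra of degree two. In both cases descent already fails for the underlying sets. For categories satisfying the nerves-of-steel condition, we prove that every descendable algebra gives a coequalizer of sets and of spectral spaces.
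\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------------------
\section*{Introduction}

The spectrum $\Spc(\cK)$ of a tensor-triangulated category, or \emph{tt-category}, is often computed by descent. One passes to modules over a commutative algebra~$A$, where the problem is easier, and then glues with the help of~$A\otimes A$. Quillen Stratification is the model for this method. Let us write $\Spc(A)$ for the spectrum of the category of perfect $A$-modules, and recall the two general theorems that justify the gluing.

\begin{Thm*}[{Balmer \cite[Thms.\,3.14 and 3.19]{Balmer16}}]
If $A$ is a commutative separable ring object of finite degree in a tt-category~$\cK$, then $\supp(A)$ is the coequalizer of $\Spc(A\otimes A)\rightrightarrows\Spc(A)$ in topological spaces.
\end{Thm*}

\begin{Thm*}[{Barthel et al.\ \cite[Thm.\,C]{BCHNPS}}]
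If $A$ is a compact commutative algebra in a rigidly-compactly generated tt-$\infty$-category, then $\supp(A)$ is the coequalizer of $\Spc(A\otimes A)\rightrightarrows\Spc(A)$ in spectral spaces.
\end{Thm*}

The second theorem allows more algebras, but it requires rigidity and its conclusion is weaker. A coequalizer of spectral spaces may identify points that no chain of relations connects, so it does not directly describe the fibers of $\Spc(A)\to\supp(A)$. Both theorems require $A$ to be compact, although descent for the categories themselves holds for every \emph{descendable} algebra in the sense of Mathew~\cite{Mathew16}.

We first obtain the strong conclusion with no assumption of degree, separability or rigidity. The statement one would then like to have is that $\Spc$ turns every descendable algebra into a coequalizer, at least of sets or of spectral spaces. We disprove this statement in general and prove it for categories satisfying the nerves-of-steel condition.

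%------------------------------------------------------------------------------
\section{Statement of results}

A \emph{tt-ring} is a commutative separable ring object in a tt-category. Its modules form a tt-category without any appeal to a model. For algebras that are not separable we work in a \emph{2-ring}, that is, an $\infty$-categorical enhancement of a tt-category (Convention~\ref{conv:main}). In either setting, extension of scalars gives maps
\begin{equation}\label{eq:fork}
\Spc(A\otimes A)\ \underset{\varphi_2}{\overset{\varphi_1}{\rightrightarrows}}\ \Spc(A)\xrightarrow{\ \varphi_A\ }\Spc(\cK)
\qquad\text{with }\varphi_A\varphi_1=\varphi_A\varphi_2 .
\end{equation}

\begin{Thm}[Compact algebras, see Section~\ref{se:compact}]\label{thm:A}
Let $A$ be a tt-ring of arbitrary degree in a tt-category~$\cK$, or an arbitrary commutative algebra in a 2-ring~$\cK$. Then $\varphi_A$ is a closed map and exhibits $\supp(A)$ as the coequalizer of $\varphi_1$ and~$\varphi_2$ in topological spaces. More precisely, each non-empty fiber of~$\varphi_A$ has a point~$\cQ_0$ such that the whole fiber equals $\varphi_2(\varphi_1\inv(\cQ_0))$.
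\end{Thm}

If $A$ generates $\cK$ as a thick $\otimes$-ideal, which is Balmer's nil-faithfulness, then $\supp(A)=\Spc(\cK)$. Theorem~\ref{thm:A} implies both theorems of the introduction. It also covers the tt-rings of infinite degree found by G\'omez~\cite{Gomez23}.

Balmer uses induction on the degree to prove Incomparability, and deduces that any two points in a fiber of~$\varphi_A$ have a common lift to $\Spc(A\otimes A)$. Both statements are false in infinite degree (Example~\ref{exa:infinite}). What survives is that every point has a common lift with a \emph{minimal} prime of its fiber. For tt-rings, the ingredients of this short argument are already in~\cite[Lem.\,3.8 and proof of Thm.\,3.10]{Balmer16}. Lemma~\ref{lem:detect} frees them from separability.

\smallbreak

Now let $\cK=\cT^c$ be the compact part of a big tt-category and allow $A$ to lie in~$\cT$. Our main result concerns this situation.

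\begin{Thm}[Failure of descent, see Thms.\,\ref{thm:split} and~\ref{thm:sep}]\label{thm:B}
There are a big tt-category~$\cT$ and a descendable commutative algebra~$A$ in~$\cT$ such that $\Spc(\cT^c)$ is one point, while the coequalizer of $\varphi_1$ and~$\varphi_2$ has more than one point, whether it is formed in sets, in topological spaces or in spectral spaces. One can arrange either of the following:
\begin{enumerate}
\item[\rm(a)] The unit $\unit\to A$ is a split monomorphism, and the three coequalizers are uncountable.
\item[\rm(b)] The algebra $A$ is a product of two idempotent algebras, and is separable of degree two.
\end{enumerate}
\end{Thm}

By~(a), even faithfulness does not suffice for descent of spectra. By~(b), Balmer's theorem does not extend to big tt-rings of finite degree; compare~\cite[Rem.\,2.17]{Balmer16}. The closest earlier example we know is due to Barthel, Heard and Naumann~\cite[Prop.\,5.11]{BHN}. It lives in $K(2)$-local spectra, where the unit is not compact, and there the diagram is still a coequalizer of spectral spaces.

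Our categories are built from a ring~$\cO$ with a derivation~$\partial$. We form a nilpotent thickening of~$\cO$ inside an interpolation category in the style of Deligne~\cite{Deligne07}. The leading part of each compact object then carries a connection along~$\partial$, and this forces its support to be everything. After a descendable extension the constraint disappears. The idea of looking for tt-geometric counterexamples in interpolation categories comes from Barthel, Hyslop and Ramzi~\cite{BHR}. They used it to show that the \emph{nerves-of-steel condition}, namely bijectivity of the map from the homological spectrum to $\Spc(\cT^c)$, can fail; see also Coulembier~\cite{Coulembier26}. Our examples must violate that condition too, because of the following result.

\begin{Thm}[Big algebras, see Section~\ref{se:big}]\label{thm:C}
Let $\cT$ be a big tt-category satisfying the nerves-of-steel condition and let $A$ be a descendable commutative algebra in~$\cT$. Then \eqref{eq:fork} is a coequalizer of sets and of spectral spaces. It is a coequalizer of topological spaces if the primes of~$\cT^c$ satisfy the ascending chain condition.
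\end{Thm}

The nerves-of-steel condition holds for spectra, for quasi-compact quasi-separated schemes and in modular representation theory~\cite[\S\,5]{Balmer20a}. The chain condition holds for spectra, for noetherian schemes and whenever the Krull dimension is finite. It cannot be omitted, even for a homomorphism of ordinary rings (Example~\ref{exa:valuation}). The topological half of Theorem~\ref{thm:C} is a descendable counterpart of Sanders' theorem that faithful geometric functors induce spectral quotient maps~\cite[Thm.\,1.2]{Sanders25}. The set-theoretic half is a direct application of homological support~\cite{Balmer20b}, whose good behavior under descent is studied in~\cite{BHSZ,BHR}.

%------------------------------------------------------------------------------
\section{Recalling spectra and descendable algebras}

\begin{Conv}\label{conv:main}
Our tt-categories are essentially small and idempotent-complete. When we form modules over a tt-ring, ``triangulated'' has the meaning of~\cite[Conv.\,2.1]{Balmer16}. A \emph{2-ring} is a small idempotent-complete stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable. Neither kind of category is assumed \emph{rigid} (all objects dualizable) unless we say so. A \emph{big tt-category} is the Ind-completion $\cT$ of a rigid 2-ring~$\cT^c$.

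In an $\infty$-category, commutative algebras are $\mathbb{E}_\infty$-algebras. For such an algebra~$A$ in $\Ind(\cK)$, we write $\Perf(A)$ for the 2-ring of compact $A$-modules. It is the thick subcategory generated by the free modules $A\otimes x$ with $x\in\cK$. For a tt-ring~$A$ in~$\cK$, we let $\Perf(A)$ be the category of all $A$-modules in~$\cK$, each of which is a summand of a free module. We put $\Spc(A)=\Spc(\Perf(A))$ and denote by $\ideal{-}$ the generated thick $\otimes$-ideal.
\end{Conv}

\begin{Rem}\label{rem:patch}
We use the following facts from~\cite{Balmer05,DST}. The points of $\Spc(\cK)$ are the prime thick $\otimes$-ideals, and $\cP'$ is a specialization of~$\cP$ exactly when $\cP'\subseteq\cP$. The closed constructible subsets, which are the complements of the quasi-compact opens, are the sets $\supp(x)=\{\cP\mid x\notin\cP\}$. These sets and their complements generate the \emph{patch topology}. It is compact Hausdorff and its clopen sets are the constructible ones. A tt-functor~$F$ induces the spectral, hence patch-continuous, map $\cQ\mapsto F\inv(\cQ)$. A patch-closed set that is stable under specialization is closed. Finally, the union and the intersection of a non-empty chain of primes are primes, and they lie in the patch closure of the chain.
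\end{Rem}

\begin{Lem}[{\cite[Lem.\,2.2]{Balmer05}}]\label{lem:exist}
Let $\cJ$ be a thick $\otimes$-ideal and let $S$ be a class of objects that contains~$\unit$, is closed under~$\otimes$ and does not meet~$\cJ$. Then some prime contains~$\cJ$ and does not meet~$S$.
\end{Lem}

\begin{Rem}\label{rem:idem}
Let $\cT$ be big. By~\cite{BalmerFavi11}, a thick $\otimes$-ideal $\cJ\subseteq\cT^c$ has an idempotent triangle $e_\cJ\to\unit\to f_\cJ$. Here $e_\cJ$ lies in the localizing subcategory generated by~$\cJ$, the object $f_\cJ$ is an idempotent algebra, and a compact~$x$ lies in~$\cJ$ if and only if $f_\cJ\otimes x=0$. We have $f_\cJ\otimes f_{\cJ'}\simeq f_{\ideal{\cJ,\cJ'}}$. An extension of scalars~$F$ takes the triangle of~$\cJ$ to that of~$\ideal{F\cJ}$. For $\cJ=\ideal{y}$ we write $e_y$ and~$f_y$. Then $\Spc(f_y)$ is the open complement of~$\supp(y)$.
\end{Rem}

\begin{Def}[{\cite[\S\,3]{Mathew16}}]
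A commutative algebra $A$ in~$\cT$ is \emph{descendable} if $\unit$ lies in the thick subcategory of~$\cT$ generated by all $A$-modules. This property is preserved by extension of scalars, and it implies that $A\otimes-$ is conservative.
\end{Def}

The next lemma is a special case of the main result of~\cite{BCHS}.

\begin{Lem}\label{lem:surj}
If $A$ is descendable then $\varphi_A$ is surjective.
\end{Lem}

\begin{proof}
Let $F=A\otimes-$ and let $\cP$ be a prime. If $Fx\in\ideal{F\cP}$ then $A\otimes x\otimes f_\cP=0$, so $x\in\cP$. Apply Lemma~\ref{lem:exist} to $\ideal{F\cP}$ and $F(\cT^c\smallsetminus\cP)$.
\end{proof}

\begin{Rem}\label{rem:hsupp}
The homological spectrum comes with a surjection $\phi\colon\Spc^h(\cT^c)\to\Spc(\cT^c)$, and the \emph{nerves-of-steel condition} says that $\phi$ is bijective. By~\cite[Thms.\,1.2 and~1.8]{Balmer20b}, each $t\in\cT$ has a support $\Supp(t)\subseteq\Spc^h(\cT^c)$ with the following properties. For compact~$x$ it is $\phi\inv(\supp(x))$. It satisfies $\Supp(t\otimes t')=\Supp(t)\cap\Supp(t')$. It is non-empty for every non-zero ring object.
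\end{Rem}

%------------------------------------------------------------------------------
\section{Descent along compact algebras}\label{se:compact}

\begin{Def}
Call a tt-functor $F\colon\cK\to\cL$ \emph{proper} if it has a right adjoint~$U$ satisfying the projection formula $U(y\otimes Fx)\simeq Uy\otimes x$, and if at least one of the following holds:
\begin{enumerate}
\item[(i)] $F(\cK)$ generates $\cL$ as a thick subcategory;
\item[(ii)] $\cL$ is rigid.
\end{enumerate}
The functor $U$ is exact, being adjoint to an exact functor. We write $\varphi=\Spc(F)$.
\end{Def}

\begin{Lem}\label{lem:detect}
Let $F$ be proper, let $\cQ\in\Spc(\cL)$ and let $s\notin\cQ$. Then $U(s\otimes y)\notin\varphi(\cQ)$ for some $y\in\cL$.
\end{Lem}

\begin{proof}
In case~(ii), take $y=s^\vee$. By adjunction, the coevaluation $\unit\to s\otimes s^\vee$ factors through $FU(s\otimes s^\vee)$. It becomes a split monomorphism after tensoring with~$s$. So $s$ is a summand of $FU(s\otimes s^\vee)\otimes s$, and therefore $FU(s\otimes s^\vee)\notin\cQ$.

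In case~(i), take $y=\unit$ and suppose that $Us\in\cP:=\varphi(\cQ)$. Put $s_0=s$ and inductively complete the counit to a triangle
\[
FUs_j\longrightarrow s_j\xrightarrow{\ \gamma_j\ }s_{j+1}\longrightarrow\Sigma FUs_j .
\]
Since $UFUs_j\simeq U\unit\otimes Us_j$, induction gives $Us_j\in\cP$ for all~$j$. Hence each $\gamma_j$ has its cone in~$\cQ$, and so does each composite $\gamma_{m-1}\cdots\gamma_0$. Every morphism $Fx\to s_j$ factors through the counit and is thus killed by~$\gamma_j$. By induction on~$m$, a composite of $m$ consecutive $\gamma_j$ kills every morphism out of an iterated extension of $m$ objects of~$F(\cK)$. For some~$m$, the object~$s$ is a summand of such an extension, so $\gamma_{m-1}\cdots\gamma_0=0$. The cone of this map is $s_m\oplus\Sigma s$. We get $s\in\cQ$, a contradiction.
\end{proof}

The next two statements adapt \cite[Thm.\,3.4 and Lem.\,3.8]{Balmer16} to proper functors.

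\begin{Lem}\label{lem:lift}
Let $F$ be proper, let $\cP\in\Spc(\cK)$ and let $S\subseteq\cL$ contain~$\unit$ and be closed under~$\otimes$. Suppose that for each $s\in S$ there is $y\in\cL$ with $U(s\otimes y)\notin\cP$. Then some $\cQ\in\varphi\inv(\cP)$ does not meet~$S$.
\end{Lem}

\begin{proof}
The objects $w$ such that $U(w\otimes y)\in\cP$ for all~$y$ form a thick $\otimes$-ideal~$\cJ$. By the projection formula, $\cJ$ contains $F(\cP)$ and contains no object $s\otimes Fx$ with $s\in S$ and $x\notin\cP$. Lemma~\ref{lem:exist} gives a prime $\cQ\supseteq\cJ$ avoiding all these objects. Then $F\inv(\cQ)=\cP$ and $\cQ\cap S=\varnothing$.
\end{proof}

\begin{Prop}\label{prop:bc}
Let $F\colon\cK\to\cL$ and $F'\colon\cK'\to\cL'$ be proper, with right adjoints $U$ and~$U'$. Let $G\colon\cK\to\cK'$ and $G'\colon\cL\to\cL'$ be tt-functors with $U'G'\simeq GU$. Let $\cQ\in\Spc(\cL)$ and $\cP'\in\Spc(\cK')$ satisfy $G\inv(\cP')\subseteq F\inv(\cQ)$. Then there is $\cQ'\in\Spc(\cL')$ with $(F')\inv(\cQ')=\cP'$ and $(G')\inv(\cQ')\subseteq\cQ$.
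\end{Prop}

\begin{proof}
For $s\notin\cQ$, choose $y$ as in Lemma~\ref{lem:detect}. Then $U'(G's\otimes G'y)\simeq GU(s\otimes y)$ is not in~$\cP'$. So Lemma~\ref{lem:lift} applies to $F'$, $\cP'$ and $S=G'(\cL\smallsetminus\cQ)$.
\end{proof}

\begin{Cor}\label{cor:closed}
If $F$ is proper then $\varphi$ is a closed map with image $\supp(U\unit)$.
\end{Cor}

\begin{proof}
Proposition~\ref{prop:bc}, with $G$ and $G'$ the identities, says that specializations lift along~$\varphi$. So the image of a closed set is stable under specialization. It is also patch-closed, hence closed. Lemma~\ref{lem:lift} with $S=\{\unit\}$ shows that the image of $\varphi$ contains $\supp(U\unit)$. Conversely, $\unit=F\unit$ is a retract of $FUF\unit$, so $FU\unit$ lies in no prime of~$\cL$.
\end{proof}

For rigid categories, this description of the image is due to Balmer~\cite{Balmer18}.

\begin{Thm}\label{thm:coeq}
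Let $F\colon\cK\to\cL$ be proper and let $F_1,F_2\colon\cL\to\cM$ be tt-functors with $F_1F\simeq F_2F$. Suppose that $F_2$ is proper and that its right adjoint satisfies $U_2F_1\simeq FU$. Put $\varphi_i=\Spc(F_i)$. Then
\[
\Spc(\cM)\rightrightarrows\Spc(\cL)\longrightarrow\supp(U\unit)
\]
is a coequalizer of topological spaces. Each non-empty fiber of~$\varphi$ contains a minimal prime~$\cQ_0$, and it equals $\varphi_2(\varphi_1\inv(\cQ_0))$.
\end{Thm}

\begin{proof}
The intersection of a chain of primes in a fiber is again in that fiber, so Zorn's Lemma provides~$\cQ_0$. Let $\cQ$ be any point of the same fiber. Apply Proposition~\ref{prop:bc} with $F'=F_2$, $G=F$ and $G'=F_1$. We obtain $\cQ'\in\Spc(\cM)$ with $\varphi_2(\cQ')=\cQ$ and $\varphi_1(\cQ')\subseteq\cQ_0$. Since $\varphi\varphi_1=\varphi\varphi_2$, the prime $\varphi_1(\cQ')$ lies in our fiber. By minimality it equals~$\cQ_0$. So the fiber is contained in $\varphi_2(\varphi_1\inv(\cQ_0))$, and the reverse inclusion is clear. Thus the diagram is a coequalizer of sets. By Corollary~\ref{cor:closed}, the map onto $\supp(U\unit)$ is closed, hence a quotient map.
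\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\cL=\Perf(A)$ and $\cM=\Perf(A\otimes A)$, with the three extensions of scalars. Since $A\in\cK$, the forgetful functor~$U$ sends $\cL$ into~$\cK$. It satisfies the projection formula, and the free modules generate~$\cL$. So $F$ is proper, with $U\unit=A$. The functor $F_2$ is proper for the same reason, being extension of scalars along the algebra $FA\in\cL$. Finally, $U_2F_1(s)$ is $s\otimes A$ with $A$ acting on the second factor, which is $FUs$. For tt-rings, these identifications are recalled in~\cite[\S\,2 and Rem.\,3.6]{Balmer16}. Now apply Theorem~\ref{thm:coeq}.
\end{proof}

\begin{Rem}
Theorem~\ref{thm:coeq} is not limited to module categories. Let $F\colon\cK\to\cL$ be any morphism of rigid 2-rings that has a right adjoint. By rigidity the adjunction is $\cK$-linear. Tensoring it with $\cL$ over~$\cK$ gives an $\cL$-linear adjunction $F_2\dashv U_2$ with $U_2F_1\simeq FU$. So the theorem applies with $\cM=\cL\otimes_\cK\cL$.
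\end{Rem}

\begin{Exa}\label{exa:infinite}
We give a tt-ring for which a fiber of~$\varphi_A$ has infinite Krull dimension and contains two points with no common lift to $\Spc(A\otimes A)$. Thus \cite[Thm.\,3.10\,(a) and Cor.\,3.12]{Balmer16} do need finite degree, and the detour through~$\cQ_0$ is necessary.

Let $D=k[t_1,t_2,\ldots]$ for a field~$k$. Let $\gp_m=(t_1,\ldots,t_m)$ and let $c_m$ be the perfect complex $D/\gp_m$. For $m\le m'$, the Koszul resolution shows that $c_{m'}$ is a summand of $c_m\otimes c_{m'}$. Following the product construction of~\cite{Gomez23}, take $\cK=\prod_{n\ge1}\Perf(D)$ and $A=(D^{\times n})_n$. An $A$-module is a family $(y_{n,i})$ of perfect complexes indexed by $\Lambda=\{(n,i)\mid1\le i\le n\}$. An $A\otimes A$-module is a family indexed by triples $(n,i,j)$.

Call a subset of~$\Lambda$ \emph{thin} if it has at most one element for each~$n$. Finitely many thin sets never cover~$\Lambda$, so we can choose an ultrafilter on~$\Lambda$ containing no thin set. For $r\ge0$, let $\cQ_r$ be the prime of those $y$ such that $y_{n,i}$ vanishes at $\gp_{2i+r}$ for almost all $(n,i)$. Then $\cQ_{r+1}\subseteq\cQ_r$, and the family $(c_{2i+r+1})$ shows that the inclusion is strict. For $x\in\cK$, the pairs $(n,i)$ such that $x_n$ vanishes at $\gp_{2i+r}$ but not at $\gp_{2i+r+1}$ form a thin set. So all the $\cQ_r$ lie in one fiber.

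Suppose that $\varphi_1(\cQ')=\cQ_0$ and $\varphi_2(\cQ')=\cQ_1$. Then $\cQ'$ contains $v=(c_{2i+1}\oplus c_{2j+2})$ and does not contain $w=(c_{2i}\otimes c_{2j+1})$. For each $(i,j)$ we have $2i+1\le2j+1$ or $2j+2\le2i$. Hence $w$ is a summand of $v\otimes w$, a contradiction.
\end{Exa}

%------------------------------------------------------------------------------
\section{Descent along big algebras}\label{se:big}

In this section $\cT$ is a big tt-category, $A$ is a descendable commutative algebra in~$\cT$, and we write $F=A\otimes-$ and $\varphi=\varphi_A$.

\begin{Lem}\label{lem:immediate}
Let $\cP'\subsetneq\cP$ be primes of~$\cT^c$ with no prime strictly between them. Then there are $\cQ'\subseteq\cQ$ in $\Spc(A)$ with $\varphi(\cQ')=\cP'$ and $\varphi(\cQ)=\cP$.
\end{Lem}

\begin{proof}
Suppose not, and pick $y\in\cP\smallsetminus\cP'$. The pairs $(\cQ,\cQ')$ with $\cQ'\subseteq\cQ$ and $Fy\in\cQ\smallsetminus\cQ'$ form a patch-closed subset~$\Omega$ of $\Spc(A)^2$. The constructible sets $D=\supp(x)\smallsetminus\supp(w)$, for $x\notin\cP$ and $w\in\cP'$, are closed under finite intersection, and their total intersection is $\{\cP,\cP'\}$. By compactness, $\Omega$ misses $\varphi\inv(D)^2$ for one such~$D$. Extending scalars to~$f_w$, we may assume that $w=0$.

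Now $\supp(Fx)\smallsetminus\supp(Fy)$ is constructible and stable under specialization, hence closed. In a rigid tt-category, an object splits according to any partition of its support into two closed constructible sets~\cite[Thm.\,2.11]{Balmer07}. So $Fx\simeq x_1\oplus x_2$ with $x_1\in\ideal{Fy}$ and $x_2\otimes Fy=0$. It follows that $F(f_y\otimes x)\simeq x_2$ and $x_2^\vee\otimes F(e_y)=0$. By adjunction,
\[
\Hom_\cT^*(f_y\otimes x,\ e_y\otimes x\otimes N)=0
\]
for every $A$-module~$N$. By descendability, the same holds for $N=\unit$. The idempotent triangle therefore splits on~$x$, giving $x\simeq(e_y\otimes x)\oplus(f_y\otimes x)$. The first summand lies in $\ideal{y}\subseteq\cP$. So the second is not in~$\cP$, and hence not in~$\cP'$. But its product with $y\notin\cP'$ is zero, which is impossible as $\cP'$ is prime.
\end{proof}

\begin{Prop}\label{prop:quotient}
Let $C\subseteq\Spc(\cT^c)$ be such that $\varphi\inv(C)$ is closed.
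\begin{enumerate}
\item[\rm(a)] If $\varphi\inv(C)$ is constructible, then $C$ is closed and constructible.
\item[\rm(b)] If the primes of~$\cT^c$ satisfy the ascending chain condition, then $C$ is closed.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $\varphi$ is onto, $C$ is patch-closed. In case~(a), so is its complement. It remains to see that $C$ is stable under specialization. Suppose that $\cP'\subseteq\cP$ with $\cP\in C$ and $\cP'\notin C$, and choose a maximal chain of primes from $\cP'$ to~$\cP$. Let $\cP_1$ be the intersection of its members that lie in~$C$. By Remark~\ref{rem:patch} we have $\cP_1\in C$, so $\cP_1\ne\cP'$. Let $\cP_2$ be the union of the members strictly contained in~$\cP_1$. None of these lies in~$C$. Hence $\cP_2\notin C$: in case~(a) by Remark~\ref{rem:patch}, and in case~(b) because $\cP_2$ is one of them. By maximality of the chain, no prime lies strictly between $\cP_2\subsetneq\cP_1$. Lemma~\ref{lem:immediate} now contradicts the fact that $\varphi\inv(C)$ is closed.
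\end{proof}

\begin{Prop}\label{prop:nos}
Suppose that $\cT$ satisfies the nerves-of-steel condition. If $\varphi(\cQ_1)=\varphi(\cQ_2)$, then there is $\cQ'\in\Spc(A\otimes A)$ with $\varphi_i(\cQ')=\cQ_i$ for $i=1,2$.
\end{Prop}

\begin{proof}
Let $\cP$ be the common image and let $F_1,F_2$ be the two extensions of scalars to $A\otimes A$. By Lemma~\ref{lem:exist}, it suffices to show that $F_1s_1\otimes F_2s_2\notin\ideal{F_1\cQ_1,F_2\cQ_2}$ whenever $s_i\notin\cQ_i$. Consider the associative $A$-algebras $E_i=s_i\otimes_As_i^\vee\otimes_Af_{\cQ_i}$. The tensor product of $F_1E_1$ and $F_2E_2$ has underlying object $E_1\otimes E_2$ in~$\cT$. By Remark~\ref{rem:idem}, we only need to show that this object is non-zero.

Let $G$ be the tensor product of the algebras $x\otimes x^\vee$ over all isomorphism classes of compact objects $x\notin\cP$, defined as the filtered colimit of the finite tensor products. For $x\notin\cP$ we have $s_i\otimes Fx\notin\cQ_i$, so $E_i\otimes x\otimes x^\vee\ne0$. Thus $E_i\otimes G$ is a filtered colimit of non-zero algebras. It is non-zero because $\unit$ is compact.

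By Remark~\ref{rem:hsupp}, there is a point $b_i$ in $\Supp(E_i)\cap\Supp(G)$. Each $x\notin\cP$ is a tensor factor of~$G$, so $x\notin\phi(b_i)$. Each $y\in\cP$ satisfies $y\otimes E_i=0$, so $y\in\phi(b_i)$. Hence $\phi(b_1)=\cP=\phi(b_2)$ and so $b_1=b_2$. This point lies in $\Supp(E_1\otimes E_2)$, which proves that $E_1\otimes E_2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemma~\ref{lem:surj} and Proposition~\ref{prop:nos} give the coequalizer of sets. So a map $h$ on $\Spc(A)$ with $h\varphi_1=h\varphi_2$ factors uniquely as $\bar h\varphi$. If $h$ is spectral then so is~$\bar h$, by Proposition~\ref{prop:quotient}\,(a). Under the chain condition, $\varphi$ is a topological quotient map by Proposition~\ref{prop:quotient}\,(b).
\end{proof}

\begin{Exa}\label{exa:valuation}
We cut a valuation ring into pieces of rank one, as is done for arc-covers in~\cite{BhattMathew21}. Let $V$ be a valuation ring whose non-zero primes form a chain $\gq_0\supsetneq\gq_1\supsetneq\cdots$ with zero intersection. For instance, take the value group $\bigoplus_{n\ge0}\bbZ$, ordered by the sign of the last non-zero coordinate. Let $k_j$ be the residue field at~$\gq_j$ and put $V_j=(V/\gq_{j+1})_{\gq_j}$. Then $V_{\gq_n}=V_n\times_{k_{n+1}}V_{\gq_{n+1}}$. So the rings $A_n=V_0\times\cdots\times V_{n-1}\times V_{\gq_n}$ form a direct system, with compatible exact sequences
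\[
0\to V\to A_n\to k_1\oplus\cdots\oplus k_n\to0
\]
given by differences of consecutive coordinates. Let $A$ be their colimit. Then $A/V\simeq\bigoplus_{j\ge1}k_j$ underlies an $A$-module, so $A$ is descendable in the derived category of~$V$. The map $A\to A\otimes_V\Frac(V)=\Frac(V)$ is onto, since $\Frac(V)=\bigcup_nV_{\gq_n}$. So the generic point of $\Spec(V)$, which is not closed, has closed preimage in $\Spec(A)$. Hence $\varphi_A$ is not a topological quotient map.
\end{Exa}

%------------------------------------------------------------------------------
\section{Counterexamples}

We start with an ultraproduct model, in the manner of~\cite{Deligne07}, of the interpolation category of the hyperoctahedral groups (compare~\cite{Knop07}). We verify the few properties we need.

\begin{Cons}\label{cons:V}
Fix a non-principal ultrafilter on the integers $n\ge2$. The corresponding ultrapower $\Bbbk$ of~$\bbC$ is algebraically closed, of characteristic zero and of the cardinality of the continuum. We fix an isomorphism $\Bbbk\simeq\bbC$ and use it to view $\bbC$-algebras as $\Bbbk$-algebras.

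Let $W_n=\{\pm1\}^n\rtimes\mathfrak{S}_n$ act on $E_n=\bbC^n$ by signed permutations. Consider the ultraproduct of the categories of finite-dimensional complex representations of the~$W_n$. Its objects are sequences of representations. Its morphisms are sequences of equivariant maps, two of which are identified if they agree for almost all~$n$. Let $\cV$ be the full subcategory of summands of finite sums of tensor powers of $E=(E_n)$. Define $\cV'$ in the same way from the subgroups $W_{n-1}\times\{\pm1\}\le W_n$. These are rigid $\Bbbk$-linear tensor categories, related by a tensor functor $\Res\colon\cV\to\cV'$.

For either group, the dimension of the space of equivariant maps $E_n^{\otimes a}\to E_n^{\otimes b}$ is at most the number of $\mathfrak{S}_{n-1}$-orbits on $\{1,\ldots,n\}^{a+b}$. This is bounded independently of~$n$. So each object is a sequence of representations of bounded length, and is a finite sum of sequences of irreducibles. Hence $\cV$ and $\cV'$ are semisimple, and their simple objects have endomorphism ring~$\Bbbk$. Each simple~$S$ has non-zero dimension in~$\Bbbk$, so $\unit$ is a summand of $S^\vee\otimes S$.

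A character of $\{\pm1\}^n$ corresponds to a subset of $\{1,\ldots,n\}$. The subsets occurring in a representation are its \emph{weights}. Those of $E_n^{\otimes a}$ have at most $a$ elements. So for a non-zero object $(V_n)$ of $\cV$ or~$\cV'$, the largest cardinality of a weight of~$V_n$ has the same value for almost all~$n$. We call this value the \emph{size} of the object.

Let $\cG=\Ind(\cV)$ and $\cG'=\Ind(\cV')$. Their objects are the direct sums of simples, and we view $\Bbbk$-vector spaces as sums of copies of~$\unit$. For a commutative dg algebra~$R$ in~$\cG$, the derived $\infty$-category $\cT(R)$ of dg $R$-modules in~$\cG$ is a big tt-category, generated by the objects $R\otimes S$. Derived tensor products are computed with semi-free, or more generally K-flat, resolutions. We grade cohomologically.
\end{Cons}

\begin{Cons}\label{cons:R}
Let $B_n$ be the graded-commutative algebra with basis $1,x_i,\xi_i,z_i$ for $1\le i\le n$, where $|x_i|=0$ and $|\xi_i|=|z_i|=1$. The only non-zero products of basis elements other than~$1$ are
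\[
x_i\xi_i=\xi_ix_i=z_i .
\]
The group $W_n$ acts on the $x_i$ and on the $\xi_i$ by signed permutations, and it permutes the~$z_i$. This defines a commutative dg algebra $B$ in~$\cG$ with zero differential. Its augmentation ideal satisfies $\gm^3=0$. The invariant elements $\sum_iz_i$ define an element $z\colon\unit\to B$ of degree one, with $z\gm=0$.

Let $(\cO,\partial)$ be a commutative $\Bbbk$-algebra with a $\Bbbk$-linear derivation. Define a commutative dg $B$-algebra by
\[
R(\cO)=B\otimes\cO,\qquad dh=z\,\partial h\ \text{ for }h\in\cO,\qquad d(\gm\otimes\cO)=0 .
\]
The Leibniz rule and $d^2=0$ follow from $z\gm=0$. The construction is exact and functorial in $(\cO,\partial)$. Reduction modulo~$\gm$ is a homomorphism $R(\cO)\to\cO$. It is descendable, because the three quotients of the $\gm$-adic filtration of $R(\cO)$ are $\cO$-modules.
\end{Cons}

\begin{Prop}\label{prop:collapse}
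Suppose that $\cO\ne0$ and that the only finitely generated ideals of~$\cO$ stable under~$\partial$ are $0$ and~$\cO$. Let $R=R(\cO)$. Then $\Spc(\cT(R)^c)$ is a single point.
\end{Prop}

\begin{proof}
Let $M$ be a non-zero compact object, represented by a semi-free dg module. We must show that its support is the whole spectrum. Its reduction $\bar M=M/\gm M$ is a compact object of $\cT(\cO)$, and is non-zero by descendability. By Lemma~\ref{lem:surj}, it suffices to show that $\ideal{\bar M}$ contains the unit. By semisimplicity,
\[
\bar M\simeq(S_1\otimes N_1)\oplus\cdots\oplus(S_r\otimes N_r)
\]
with $r\ge1$, where the $S_j$ are simple in~$\cV$ and the $N_j$ are non-zero perfect complexes over the ordinary ring~$\cO$. Each $N_j$ is a summand of $S_j^\vee\otimes\bar M$. A perfect complex with support $\Spec(\cO)$ generates the unit ideal~\cite[Cor.\,2.5]{Balmer05}. So it is enough to show that the supports of the~$N_j$ cover $\Spec(\cO)$.

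\smallbreak
\emph{Step 1: an extremal component.} Say that $S_1$ has the largest size among the~$S_j$, and call this size~$c$. The weights of a representation of~$W_n$ are permuted by~$\mathfrak{S}_n$. So for almost all~$n$, the $n$-th term of~$S_1$ has a weight of cardinality~$c$ that does not contain the index~$n$. Choose an irreducible constituent for $W_{n-1}\times\{\pm1\}$ with this weight. These constituents form a simple summand $T$ of $\Res S_1$.

Let $\chi\in\cV'$ be the sign character of the last factor~$\{\pm1\}$. Then $\chi\otimes T$ has size $c+1$, so it occurs in no $\Res S_j$. Apply the exact functor $\Hom_{\cG'}(T,-)$ degreewise. We find that $\Hom(T,\chi\otimes\Res\bar M)$ is acyclic, whereas
\[
N:=\Hom(T,\Res\bar M)\simeq\bigoplus_j\Hom(T,\Res S_j)\otimes_\Bbbk N_j
\]
is a non-zero perfect complex over~$\cO$. We will show that its support is $\Spec(\cO)$.

\smallbreak
\emph{Step 2: a connection on $H^*(N)$.} The elements $x_i,\xi_i,z_i$ with $i<n$ generate a dg ideal of $\Res R$. The quotient is
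\[
R_0=\cO\oplus x\,\cO\oplus\xi\,\cO\oplus z\,\cO,\qquad z=x\xi,\qquad dh=z\,\partial h,
\]
where $x$ and $\xi$ span copies of~$\chi$. Let $M_0$ be the extension of scalars of $\Res M$ to~$R_0$. As a graded module it is free on a graded object of~$\cG'$. Hence multiplication identifies the successive quotients of $M_0\supseteq\gm M_0\supseteq zM_0\supseteq0$ with the complexes
\[
\Res\bar M,\qquad\chi\otimes\Res(\bar M\oplus\bar M[-1]),\qquad\Res\bar M[-1].
\]
Put $C=\Hom(T,M_0)$. This is a dg module over $\cO\oplus z\,\cO$. By Step~1, the middle quotient contributes an acyclic complex to~$C$. So $C/zC\to N$ is an $\cO$-linear quasi-isomorphism. Also, multiplication by~$z$ identifies $N[-1]$ with~$zC$. The connecting homomorphism of $0\to zC\to C\to C/zC\to0$ thus gives additive maps
\[
\nabla\colon H^k(N)\longrightarrow H^k(N).
\]
Explicitly, if $m,m'\in C$ and $dm=zm'$, then $\nabla[m]=[m']$. For $h\in\cO$ we have $d(hm)=z(\partial h\cdot m+hm')$. Therefore
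\begin{equation}\label{eq:Leibniz}
\nabla(hu)=\partial h\cdot u+h\nabla u\qquad\text{for all }h\in\cO,\ u\in H^k(N).
\end{equation}

\smallbreak
\emph{Step 3: full support.} The highest non-zero cohomology module $L$ of the perfect complex~$N$ is finitely presented. Write it as the cokernel of a matrix $P\colon\cO^b\to\cO^a$. By~\eqref{eq:Leibniz}, $\nabla$ lifts to an operator $\partial+\Gamma$ on~$\cO^a$, for some matrix~$\Gamma$. This operator preserves the image of~$P$, so $\partial P=P\Gamma'-\Gamma P$ for some matrix~$\Gamma'$. By multilinearity of the determinant, the derivative of each $a\times a$ minor of~$P$ is an $\cO$-linear combination of such minors. So these minors generate a finitely generated ideal stable under~$\partial$. Its zero locus is the support of~$L$, which is not empty. By hypothesis the ideal is zero. Hence $L$, and with it~$N$, has support $\Spec(\cO)$.
\end{proof}

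The proof used that $z$ is a sum over more indices than any weight of a given compact object can contain. After a split extension, $z$ becomes a single product, and the twist in the differential can be undone.

\begin{Cons}\label{cons:Y}
Let $W_n$ act on $\bbC[y_1,\ldots,y_n]/(y_i^2-1)$ by signed permutations of the~$y_i$. For each $c\ge0$, the spans of the squarefree monomials of degree~$c$ define an object $Y_c$ of~$\cV$. The product sends $Y_c\otimes Y_{c'}$ into $\bigoplus_{j\le c+c'}Y_j$. So $Y=\bigoplus_{c\ge0}Y_c$ is a commutative algebra in~$\cG$, which we place in degree zero. Its unit is split, since $Y_0=\unit$. The invariant elements
\[
X=\sum_ix_iy_i\qquad\text{and}\qquad\Xi=\sum_i\xi_iy_i
\]
of $B\otimes Y$ satisfy $X^2=0$ and $X\Xi=z$. Let $B'=(B\otimes Y)[\epsilon]$, where $\epsilon$ is an exterior variable of degree~$-1$ with $d\epsilon=X$. The degree zero element $\tau=\epsilon\,\Xi$ satisfies
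\begin{equation}\label{eq:tau}
d\tau=z,\qquad\tau^2=0,\qquad\tau z=0 .
\end{equation}
\end{Cons}

\begin{Lem}\label{lem:flat}
For every $(\cO,\partial)$, the dg $B$-module $R(\cO)$ is K-flat. Consequently, for every homomorphism $\cO\to\cO'$ compatible with derivations, the natural map $R(\cO')\otimes^L_{R(\cO)}\cO\to\cO'$ is an equivalence.
\end{Lem}

\begin{proof}
For a dg $B$-module~$N$, the complex $N\otimes_BB'$ is the cone of $X$ acting on $N\otimes Y$. As $X^2=0$, this cone is acyclic if and only if $N\otimes Y$ is, hence if and only if $N$ is. By~\eqref{eq:tau}, the element $h-\tau\,\partial h$ of $B'\otimes_BR(\cO)$ is a cycle for every $h\in\cO$. So $b\otimes h\mapsto b(h-\tau\,\partial h)$ is a map of dg $B'$-modules
\[
B'\otimes\cO\longrightarrow B'\otimes_BR(\cO),
\]
where $\cO$ has zero differential on the left. It is invertible because $\tau^2=0$. If $N$ is acyclic, it follows that $N\otimes_BR(\cO)\otimes_BB'\cong(N\otimes_BB')\otimes\cO$ is acyclic, and hence so is $N\otimes_BR(\cO)$. This proves K-flatness. In particular $R(\cO)\otimes_B^L\unit\simeq\cO$, and the same holds for~$\cO'$. The last assertion follows by associativity of the tensor product.
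\end{proof}

\begin{Rem}\label{rem:saturated}
Call $M\in\Perf(A)$ \emph{saturated} if $\varphi_1\inv(\supp(M))=\varphi_2\inv(\supp(M))$. The characteristic function of $\supp(M)$ is then a spectral map to the Sierpi\'nski space which coequalizes $\varphi_1$ and~$\varphi_2$. So a point inside $\supp(M)$ and a point outside it remain distinct in the coequalizer, whether this is formed in sets, in topological spaces or in spectral spaces.
\end{Rem}

\begin{Thm}\label{thm:split}
Let $\cO=\Bbbk[g]$ with $\partial=d/dg$, let $R=R(\cO)$ and $\cT=\cT(R)$, and let $A=R\otimes Y$. Then the unit of~$A$ is split and $\Spc(\cT^c)$ is a point. The coequalizer of $\Spc(A\otimes_RA)\rightrightarrows\Spc(A)$ is uncountable in sets, in topological spaces and in spectral spaces.
\end{Thm}

\begin{proof}
The unit of~$A$ splits because that of~$Y$ does. In particular $A$ is descendable. No non-constant polynomial divides its derivative, so Proposition~\ref{prop:collapse} applies.

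The dg $A$-algebra $A'=B'\otimes_BR$ is a perfect $A$-module, being the cone of~$X$. For $\lambda\in\Bbbk$, the element $g-\lambda-\tau$ of~$A'$ is a cycle by~\eqref{eq:tau}. So we have a perfect $A$-module
\[
M_\lambda=\cone(g-\lambda-\tau\colon A'\to A'),
\]
and it is semi-free. Both $X$ and $\tau$ vanish modulo~$\gm$. Hence the extension of scalars of~$M_\lambda$ along $A\to\cO\otimes Y$ is
\begin{equation}\label{eq:reduction}
K_\lambda\otimes Y,\qquad\text{where }K_\lambda=\cone(g-\lambda\colon\cO\to\cO)\otimes(\unit\oplus\Sigma\unit).
\end{equation}
The homomorphisms $A\to\cO\otimes Y$ and $A\otimes_RA=R\otimes Y\otimes Y\to\cO\otimes Y\otimes Y$ are base changes of $R\to\cO$. So they are descendable, and they induce surjections on spectra.

By~\eqref{eq:reduction}, the two extensions of $M_\lambda$ to $A\otimes_RA$ both become $K_\lambda\otimes Y\otimes Y$ over $\cO\otimes Y\otimes Y$. Hence they have the same support, and $M_\lambda$ is saturated. Moreover $K_\lambda\ne0$, and $K_\lambda\otimes_\cO K_\mu\simeq0$ for $\lambda\ne\mu$. So the supports of the $M_\lambda$ are non-empty and pairwise disjoint. We conclude by Remark~\ref{rem:saturated}.
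\end{proof}

For the separable example we use a family of rings over the circle with monodromy $g\mapsto g^2$. The locus $g=0$ is then globally defined, but has horizontal equations only locally.

\begin{Cons}\label{cons:circle}
Consider formal series $h(s,g)=\sum_{a\ge0}h_a(s)g^a$ with real exponents, whose coefficients are smooth complex-valued functions on an open subset of~$\bbR$. We require the family $(h_a)_{a\le b}$ to be locally finite for every~$b$. These series form a sheaf of $C^\infty$-algebras on~$\bbR$. A series is invertible when $h_0$ vanishes nowhere, by the geometric series. Imposing
\begin{equation}\label{eq:monodromy}
h(s+1,g)=h(s,g^2)
\end{equation}
gives a sheaf of $C^\infty$-algebras on $\bbR/\bbZ$. Let $\cO$ be its ring of global sections, with the derivation $\partial=d/ds$.

For a closed set $Z\subseteq\bbR/\bbZ$, let $\cO_Z$ be the ring of germs of sections along~$Z$. Cut-off functions show that $\cO_Z$ is the localization of~$\cO$ at the smooth functions equal to~$1$ near~$Z$, so it is flat over~$\cO$. Partitions of unity give $\cO_Z\otimes_\cO\cO_{Z'}=\cO_{Z\cap Z'}$. For the images $Z_1$ and $Z_2$ of $[0,\frac12]$ and $[\frac12,1]$, they also give an exact sequence
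\begin{equation}\label{eq:MV}
0\to\cO\to\cO_{Z_1}\times\cO_{Z_2}\to\cO_{Z_1\cap Z_2}\to0
\end{equation}
compatible with~$\partial$. Put $R=R(\cO)$ and $R_Z=R(\cO_Z)$.
\end{Cons}

\begin{Thm}\label{thm:sep}
In Construction~\ref{cons:circle}, let $\cT=\cT(R)$ and $A=R_{Z_1}\times R_{Z_2}$. Then $A$ is a descendable product of two idempotent algebras, it is separable of degree two, and $\Spc(\cT^c)$ is a point. The coequalizer of $\Spc(A\otimes^L_RA)\rightrightarrows\Spc(A)$ has at least two points in sets, in topological spaces and in spectral spaces.
\end{Thm}

\begin{proof}
We first check the hypothesis of Proposition~\ref{prop:collapse}. Let $h$ be a finite column of generators of a non-zero ideal $J\subseteq\cO$ stable under~$\partial$. Then $\partial h=\Gamma h$ for a matrix~$\Gamma$ over~$\cO$. Let $a$ be the least exponent such that $h_a$ is not identically zero on $[0,1]$. On that interval, the coefficient of~$g^a$ gives the linear differential equation $h_a'=\Gamma_0h_a$. So the vector $h_a$ vanishes nowhere on~$[0,1]$. Thus $h(0,g)$ and $h(1,g)$ both have lowest exponent~$a$, and \eqref{eq:monodromy} forces $a=2a$. Hence $a=0$, and $h_0$ is periodic and nowhere zero. The element $\overline{h_0}^{\,t}h$ of~$J$ has constant term $\|h_0\|^2$, so it is invertible and $J=\cO$. Therefore $\Spc(\cT^c)$ is a point.

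By Lemma~\ref{lem:flat}, the map $R_Z\otimes^L_RR_{Z'}\to R_{Z\cap Z'}$ becomes the equivalence $\cO_Z\otimes^L_\cO\cO_{Z'}\simeq\cO_{Z\cap Z'}$ after extension of scalars to~$\cO$. That functor is conservative, so the map is an equivalence. In particular each $R_Z$ is idempotent. Since $Z_1\cap Z_2=\{0,\frac12\}$, we obtain
\begin{equation}\label{eq:AA}
A\otimes^L_RA\simeq R_{Z_1}\times R_{Z_2}\times\big(R_{\{0\}}\times R_{\{1/2\}}\big)^{\times2}.
\end{equation}
The multiplication of~$A$ is the projection to the first two factors, so $A$ is separable. The complementary factor is a non-zero idempotent $A$-algebra, so $A$ has degree two in the sense of~\cite{Balmer14}. By~\eqref{eq:MV}, $R$ is the fiber of a map $A\to R_{Z_1\cap Z_2}$ in~$\cT$. Both of these objects admit $A$-module structures, so $A$ is descendable.

Let $g_1\in\cO_{Z_1}$ be the germ given by the series~$g$ near $[0,\frac12]$, and let $g_2\in\cO_{Z_2}$ be the germ given by~$g$ near $[\frac12,1]$. Both are killed by~$\partial$, so $\gamma=(g_1,g_2)$ is a cycle in~$A$. Put $M=\cone(\gamma\colon A\to A)$. We have $g_1=g_2$ near~$\frac12$, and $g_1=g_2^2$ near~$0$ by~\eqref{eq:monodromy}. So in each of the six factors of~\eqref{eq:AA}, the images of $\gamma\otimes1$ and $1\otimes\gamma$ are equal, or one is the square of the other. The cones of an endomorphism and of its square have the same support. Hence $M$ is saturated.

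Finally, $g_1$ is neither invertible nor nilpotent in~$\cO_{Z_1}$. So $M$ is non-zero, and it vanishes over the non-zero $A$-algebra $\cO_{Z_1}[1/g_1]$. Its support is therefore neither empty nor all of $\Spc(A)$. We conclude by Remark~\ref{rem:saturated}.
\end{proof}

Theorems~\ref{thm:split} and~\ref{thm:sep} together prove Theorem~\ref{thm:B}.

\begin{Rem}
In both examples, the saturated modules we constructed generate proper non-zero thick $\otimes$-ideals of $\Perf(A)$ whose two extensions to $A\otimes A$ agree, while $\cT^c$ has only the two trivial ideals. So compactness is also necessary in the descent theorem for thick ideals~\cite[Thm.\,A\,(3)]{BCHNPS}, even for principal ideals. We do not know whether there is a counterexample in which $A$ is separable and has split unit at the same time.
\end{Rem}

%------------------------------------------------------------------------------
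\end{document}
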